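# Lie models of Poincaré embeddings and the unknotting condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite $m$-dimensional complex $P$ be Poincaré embedded in an $n$-dimensional Poincaré duality space $W$, by a map $f$ that is $r$-connected in rational homology. We prove that if $r\ge 2m-n+2$, then a model of $f$ determines a model of the entire embedding square, given by a closed formula. This bound is sharp. It was predicted by Lambrechts and Stanley, who obtained the result for $n\ge 2m+3$.

Without the bound, we construct a model of the square in every codimension at least two, from a model of $f$ and a solution of explicit equations. In codimension at least three, homotopy classes of solutions classify rational Poincaré embeddings up to concordance.

## 1 Introduction

Let $W$ be an oriented Poincaré duality space of dimension $n$ and let $P$ be a finite complex of dimension $m$. A *Poincaré embedding* of $P$ in $W$ is a homotopy push-out

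$$\begin{array}{ccc}\partial T&\longrightarrow&C\\ \downarrow&&\downarrow\\ P&\xrightarrow{\ f\ }&W\end{array}\tag{1.1}$$

in which $(P,\partial T)$ and $(C,\partial T)$ are oriented Poincaré pairs of dimension $n$ and $\partial T\to P$ is $(n-m-1)$-connected. The basic example is a subpolyhedron of a closed manifold, with regular neighborhood $T$ and complement $C$.

Throughout, $n\ge3$, $n-m\ge2$, and coefficients are rational. The spaces $P$ and $W$ are connected, but need not be simply connected. We denote by $r\geq 0$ an integer such that $H_{\le r}(W,P)=0$.

How much of (1.1) can be recovered from $f$? Lambrechts and Stanley [LS, Theorem 1.2] build a model of the square in commutative differential graded algebras (CDGAs) from a model of $f$. They need $n\ge2m+4$, or $n\ge 2m+3$ and $H^1(f)$ injective. The natural hypothesis is instead the *unknotting condition*

$$r\ge 2m-n+2.\tag{1.2}$$

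Under (1.2), with $r\ge1$, they model the single map $C\to W$ [LS, Theorem 1.4]. That result was extended to manifolds with boundary in [CLS1]. With further connectivity and dimension hypotheses, they also model the square in which $\partial T$ has lost its top cell [LS, Theorem 8.2]. In [LS, Remark 8.4] they predict that (1.2) alone suffices for the whole square. Our first theorem confirms this.

To state it we use Lie models. Write $\mathbb L(Y)$ for the completed free graded Lie algebra on $Y$, and $\mathcal C$ for the Chevalley–Eilenberg cochain functor. From any CDGA model of $f$ one computes a minimal Lie model (Lemma 3.3)

$$\varphi\colon(\mathbb L(V),d)\longrightarrow(\mathbb L(H\oplus\mathbb Qw),d),\qquad dw=\omega_W .$$

Here $V_j\cong\tilde H_{j+1}(P)$, $H_j\cong\tilde H_{j+1}(W)$ for $j\le n-2$, and $|w|=n-1$. The element $\omega_W\in\mathbb L(H)$ is quadratic and non-degenerate, and $\varphi(V)\subset\mathbb L(H)$.

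Fix a homogeneous basis $\{v_i\}$ of $V$. Let $\Pi$ have basis $\{p_i\}$ with $|p_i|=n-3-|v_i|$, and put

$$\omega_P=\sum_i[v_i,p_i].$$

We extend $\varphi$ to $\mathbb L(V\oplus\Pi)\to\mathbb L(H\oplus\Pi)$ by the identity of $\Pi$.

**Definition 1.1.** An *embedding datum* $\xi$ for $\varphi$ is a morphism of differential graded Lie algebras

$$g\colon(\mathbb L(V\oplus\Pi),d_T)\to(\mathbb L(H\oplus\Pi),d_C)$$

such that:

1. both differentials preserve the ideal generated by $\Pi$, and modulo these ideals $(d_T,d_C,g)=(d,d,\varphi)$;
2. $g$ is the identity on $\Pi$;
3. $d_T\omega_P=0$ and $d_C\omega_W=g(\omega_P)$.

Adjoin a generator $z$ of degree $n-2$. The datum then defines a square $\mathbb D(\xi)$:

$$\begin{array}{ccc}\mathbb L(V\oplus\Pi\oplus\mathbb Qz)&\xrightarrow{\ g\ }&\mathbb L(H\oplus\mathbb Qw\oplus\Pi\oplus\mathbb Qz)\\ \downarrow&&\downarrow\\ \mathbb L(V)&\xrightarrow{\ \varphi\ }&\mathbb L(H\oplus\mathbb Qw).\end{array}$$

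At the top left, $dz=\omega_P$. At the top right, $dz=g(\omega_P)$ and $dw=\omega_W-z$. We set $g(z)=z$, and the vertical maps kill $\Pi$ and $z$.

The *weight* of a bracket is the number of its letters that lie in $\Pi\oplus\mathbb Qz$. There is a unique derivation $\delta$ of $\mathbb L(H\oplus\Pi)$ that vanishes on $\Pi$, sends $H$ to weight one, and satisfies

$$\delta(\omega_W)=\sum_i[\varphi(v_i),p_i].$$

**Theorem 1.2.** *Assume (1.2). There is exactly one embedding datum $\xi_\varphi$ with $g=\varphi$. For $x\in H$, $v\in V$ and $p\in\Pi$ it is given by*

$$d_Cx=dx+\delta x,\qquad d_Tv=dv+\varphi^{-1}\delta\varphi(v),\qquad d_Cp=\varphi(d_Tp),\tag{1.3}$$

*with $d_Tp$ determined by $d_T\omega_P=0$. The CDGA square $\mathcal C\mathbb D(\xi_\varphi)$ is a model of every Poincaré embedding (1.1) whose map $f$ has Lie model $\varphi$.*

Formula (1.3) makes sense because $\delta\varphi(v)$ involves only letters of degree at most $r-2$, and $\varphi$ is invertible on the subalgebra they generate. For a line in $\mathbb CP^2$ we have $\omega_W=\frac12[x,x]$ and $\varphi(v)=x$. The formula gives $d_Cx=d_Tv=-p$, so we obtain models of a point for $C$ and of $S^3$ for $\partial T$.

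If $P$ and $W$ are simply connected and $n-m\ge3$, the theorem says that the rational homotopy class of $f$ determines the rational homotopy type of (1.1). The connectedness of $P$ can also be dropped (Proposition 6.1).

The mapping cone formula of [LS] extends to the same range. As in that paper, $\#$ denotes the linear dual and $s$ the suspension.

**Corollary 1.3.** *Assume (1.2), and suppose given:*

- *a CDGA model $\rho\colon R\to Q$ of $f$;*
- *a $Q$-DGmodule $D\simeq s^{-n}\#Q$ with $D^{\le0}=0$;*
- *an $R$-DGmodule map $\psi\colon D\to R$ such that $H^n(\psi)$ is an isomorphism, $\rho\psi$ is $Q$-linear, and $\psi(x)y=(-1)^{|x||y|}\psi(y)x$ for $x,y\in D$.*

*Then*

$$\begin{array}{ccc}R&\xrightarrow{\ \rho\ }&Q\\ \downarrow&&\downarrow\\ R\oplus_\psi sD&\longrightarrow&Q\oplus_{\rho\psi}sD,\end{array}$$

*with $sD\cdot sD=0$, is a CDGA model of (1.1). Such $\rho$, $D$ and $\psi$ can be constructed from any model of $f$.*

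In the setting of [LS, Theorem 1.2], the last two conditions on $\psi$ hold for degree reasons.

When (1.2) fails, $f$ need not determine the square, and our second theorem identifies the missing information. A *Poincaré square* is a CDGA square with the cohomological properties of (1.1). A *concordance* is a weak equivalence that fixes the model of $f$, which we call the *base* of the square (see Definition 2.1). Two embedding data are *homotopic* if they are the values at $t=0$ and $t=1$ of a datum with coefficients in $\mathbb Q[t,dt]$.

**Theorem 1.4.** *Let $\varphi$ be the Lie model of any map $f\colon P\to W$.*

*(a) Each $\mathcal C\mathbb D(\xi)$ is a Poincaré square, and every augmented Poincaré square with base $\mathcal C(\varphi)$ is concordant to one of them. Every Poincaré embedding of $f$ has a CDGA model of this form.*

*(b) Homotopic data give concordant squares. If $n-m\ge3$, the converse holds.*

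Thus, in codimension at least three, concordance classes of Poincaré squares correspond bijectively to homotopy classes of embedding data. The latter are governed by explicit chain complexes $E_2,E_3,\dots$, defined in Section 5. In the metastable range only the first one matters.

**Theorem 1.5.** *Assume $n-m\ge3$.*

*(a) Let $r\ge3m-2n+4$. Poincaré squares with base $\mathcal C(\varphi)$ exist if and only if an explicit class $o(\varphi)\in H_{-1}(E_2)$ vanishes. In that case their concordance classes form an affine space over $H_0(E_2)$.*

*(b) Let $P$ and $W$ be simply connected and let $r=2m-n+1\ge1$. Then $o(\varphi)=0$ and*

$$H_0(E_2)\cong\begin{cases}H_{r+1}(W,P)\otimes S^2H^m(P)&\text{if }n-m\text{ is odd},\\ H_{r+1}(W,P)\otimes \Lambda^2H^m(P)&\text{if }n-m\text{ is even}.\end{cases}$$

For example, if $W$ is simply connected and $P$ is a simply connected closed manifold of even codimension at least four, then $f$ determines the square even when (1.2) fails by one. Applied to the diagonal $M\to M\times M$, this recovers Cordova Bulens's theorem on configurations of two points in even dimensions [CB].

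Our classification concerns rational squares. We do not decide which of them come from integral Poincaré embeddings, and we do not prove the converse in Theorem 1.4(b) in codimension two.

Several ideas come from earlier work. Making the attaching map of a top cell quadratic is an argument of Stasheff [St], and a case of Kontsevich's formal Darboux theorem [Ko]. Quillen models of $\partial T$ alone were studied in [KLV]. The differential $d_T$ is a Lie analogue of the pre-Calabi–Yau structures attached to manifolds with boundary in [KTV], and $g$ resembles a thick morphism in the sense of [Vo]. For smooth embeddings in $\mathbb R^n$, Maurer–Cartan elements in a complex of trees play a role similar to that of our data [FTW]. For $W=S^n$, Theorem 1.5(b) should be compared with the integral results of [HH] and [Kl].

**Plan of the paper.** Section 2 fixes terminology. Section 3 replaces a Poincaré square by a small square of Lie algebras, and Section 4 puts that square in normal form. Section 5 develops the obstruction theory. Section 6 proves Theorem 1.2 and Corollary 1.3, and Section 7 completes the proofs of Theorems 1.4 and 1.5. Section 8 gives examples showing that (1.2) is sharp.

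## 2 Notation and terminology

Two diagrams of CDGAs are *weakly equivalent* if a zigzag of objectwise quasi-isomorphisms joins them. The diagrams we compare are non-negatively graded, but we allow $\mathbb Z$-graded intermediate terms. This does not change the relation, because a model built from relative Sullivan algebras is cofibrant in both settings. As in [Ha] and [LS], relative Sullivan algebras may have generators of degree $0$. For a map $R\to A$, we write $H^*(R,A)$ for the cohomology of its homotopy kernel.

**Definition 2.1.** A commutative square of non-negatively graded CDGAs

$$\begin{array}{ccc}R&\longrightarrow&Q\\ \downarrow&&\downarrow\\ A&\longrightarrow&B\end{array}$$

is a *Poincaré square*, with *base* $R\to Q$, if the following conditions hold.

- **(P1)** $H^*(R)$ is a connected Poincaré duality algebra of dimension $n$. The algebra $H^*(Q)$ is connected, finite-dimensional, and zero above degree $m$.
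- **(P2)** $H^*(R,A)\to H^*(Q,B)$ is an isomorphism.
- **(P3)** $H^n(R,A)\to H^n(R)$ is an isomorphism, and the pairings $H^j(Q)\otimes H^{n-j}(Q,B)\to H^n(Q,B)\cong\mathbb Q$ are perfect.

Two augmented squares with the same base are *concordant* if they are joined by a zigzag of weak equivalences of augmented squares that are the identity on the base.

Sullivan's functor $A_{PL}$ takes (1.1) to a Poincaré square. This follows from excision, from duality for $(P,\partial T)$, and from $H^n(C)\cong H_0(C,\partial T)=0$.

A *complete Lie algebra* will mean a pair $(\mathbb L(Y),d)$, where $Y$ is the dual of a graded vector space and $d$ is a differential of degree $-1$. All maps are continuous and all ideals are closed. The *length* of a bracket is its number of letters, and an element is *decomposable* if it has no term of length one. We write $d_1$ and $d_2$ for the linear and quadratic parts of $d$, and call the algebra *minimal* if $d_1=0$. A morphism is a *weak equivalence* if its linear part is a quasi-isomorphism.

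These objects and morphisms are the duals of $C_\infty$-algebras and $\infty$-morphisms. We use the following standard facts, from [LV, Chapters 10, 11 and 13] and [Va].

- **(L1)** The continuous cochain functor $\mathcal C$ and the dual Harrison bar construction $\mathcal L$ are adjoint contravariant functors between complete Lie algebras and augmented CDGAs. They preserve weak equivalences, and the adjunction maps $\mathcal C\mathcal LA\to A$ and $\mathcal L\mathcal CL\to L$ are weak equivalences.
- **(L2)** $\tilde H^{j+1}(\mathcal C\mathbb L(Y))$ is dual to $H_j(Y,d_1)$, and the product is dual to $d_2$. If $L'\to L$ is surjective with kernel $K$ on generators, then $H^{j+2}(\mathcal CL,\mathcal CL')$ is dual to $H_j(K,d_1)$. This is compatible with the long exact sequences, and the $H^*(\mathcal CL)$-module structure is again dual to $d_2$.
- **(L3)** Complete Lie algebras are the cofibrant objects of a closed model category in which every object is fibrant, namely the opposite of the one in [Va, §2]. Between them, the weak equivalences are as above and the fibrations are the surjections.
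- **(L4)** Let $\Omega=\mathbb Q[t,dt]$. If $E$ is a $C_\infty$-algebra, then $E\otimes\Omega$ is a path object for $E$.

For finite-dimensional $Y$ we put $\mathbb L_\Omega(Y)=\prod_\ell\mathbb L^\ell(Y)\otimes\Omega$, with $|dt|=-1$. Its differentials are required to extend that of $\Omega$. They are dual to $\Omega$-multilinear $C_\infty$-structures on $E\otimes\Omega$, where $E$ is the shifted dual of $Y$. By (L4), homotopies between morphisms of finitely generated complete Lie algebras are morphisms into $\mathbb L_\Omega(Y)$. An embedding datum over $\Omega$ is defined as in Definition 1.1, with $\mathbb L_\Omega$ in place of $\mathbb L$ and with $(d,d,\varphi)$ constant in $t$.

A *Lie square with base $\varphi$* is a commutative square of complete Lie algebras with bottom row $\varphi$. Concordance of such squares is defined as above. By (L1), $\mathcal C$ induces a bijection between their concordance classes and those of augmented CDGA squares with base $\mathcal C(\varphi)$. The inverse applies $\mathcal L$ and then composes with $\mathcal L\mathcal C(\varphi)\to\varphi$.

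## 3 Lie models of Poincaré squares

In this section we replace a Poincaré square by a Lie square having the same generators as $\mathbb D(\xi)$. We begin with an elementary lemma that is used throughout.

**Lemma 3.1.** *Let $L=\mathbb L(Y'\oplus Y'')$ be finitely generated, and let $\{y_\alpha\}$ be a homogeneous basis of $Y'$. Denote by $[Y',L]$ the space of sums $\sum[y_\alpha,a_\alpha]$.*

*(a) $[\mathbb L(Y'),L]\subset[Y',L]$.*

*(b) If $\sum[y_\alpha,a_\alpha]=0$ and every $a_\alpha$ lies in the ideal generated by $Y''$, then every $a_\alpha$ is zero.*

*(c) A bracket containing a letter $y$ is a linear combination of brackets $[y_1,[y_2,\dots[y_\ell,y]\dots]]$ with the same letters.*

*Proof.* Parts (a) and (c) follow from the Jacobi identity. In (b), the hypothesis says that the tensor $\sum y_\alpha a_\alpha$ is fixed by the signed cyclic rotation of words. Each of its monomials contains a letter of $Y''$, so some rotation of that monomial begins with such a letter. But all monomials of the tensor begin with a letter of $Y'$. Hence the tensor is zero. ∎

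Because $\omega_W$ is non-degenerate, every element of $[H,L]$ equals $a(\omega_W)$ for some derivation $a$ that vanishes on the generators outside $H$. By (b), $a$ is unique if it takes values in the ideal generated by those other generators. Together with (a), this gives the existence and uniqueness of $\delta$.

**Lemma 3.2.** *A surjection $L'\to\mathbb L(Y)$ of complete Lie algebras factors as $L'\to\mathbb L(Y\oplus N)\to\mathbb L(Y)$. The first map is a surjective weak equivalence and has a section. The second map kills $N$, and $d_1N=0$.*

*Proof.* Choose generators $Y\oplus K$ of $L'$ with $K$ mapping to zero. Split the complex $(K,d_1)$ as $N\oplus U\oplus d_1U$, with $d_1N=0$ and $d_1$ injective on $U$. Then $Y\oplus N\oplus U\oplus dU$ also freely generates $L'$. Divide by the ideal generated by $U\oplus dU$. The quotient map is an acyclic fibration, so it has a section by (L3). ∎

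**Lemma 3.3.** *From any CDGA model of $f$ one can construct a morphism $\varphi$ as in the introduction such that $\mathcal C(\varphi)$ is a model of $f$.*

*Proof.* Pass to a map between connected Sullivan models and apply $\mathcal L$. Use Lemma 3.2 with $Y=0$ to make the source and the target minimal. By (L2) the generators are as stated, and $\omega_W=d_2w$ is non-degenerate. For degree reasons, $dw$ and $\varphi(V)$ lie in $\mathbb L(H)$.

The shortest non-quadratic component of $dw$ lies in $[H,\mathbb L(H)]$, so it has the form $a(\omega_W)$. Taking the elements $x+a(x)$, for $x\in H$, as new generators removes this component. The iteration converges and gives $dw=\omega_W$. ∎

Put $N=\Pi\oplus\mathbb Qz$, and let $F^k$ be the ideal of elements of weight at least $k$. All generators have non-negative degree, and

$$|v|\le m-1,\qquad n-m-2\le|p|\le n-3,\qquad |x|\le n-2$$

for $v\in V$, $p\in\Pi$ and $x\in H$.

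**Definition 3.4.** Let $\Gamma$ be $\mathbb Q$ or $\Omega$. A *prepared square* over $\Gamma$ is a morphism

$$g\colon(\mathbb L_\Gamma(V\oplus N),d)\to(\mathbb L_\Gamma(H\oplus\mathbb Qw\oplus N),d)$$

of differential graded Lie algebras over $\Gamma$ such that:

1. the differentials preserve $F^1$, and modulo $F^1$ we recover $\varphi$ with its given differentials;
2. $g$ is the identity on $N$;
3. in the source, $dz$ is decomposable and its quadratic part of weight one equals $\omega_P$ modulo $dt$;
4. $dw+z$ is decomposable.

It is *normal* if $dz=\omega_P$ in the source and $dw=\omega_W-z$.

**Lemma 3.5.** *(a) A Poincaré square whose base is weakly equivalent to $\mathcal C(\varphi)$ is weakly equivalent to an augmented Poincaré square with base $\mathcal C(\varphi)$.*

*(b) Every augmented Poincaré square with base $\mathcal C(\varphi)$ is concordant to the image under $\mathcal C$ of a prepared square over $\mathbb Q$.*

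*Proof.* (a) Choose a cofibrant arrow $\hat R\to\hat Q$, given by a relative Sullivan algebra, with weak equivalences to both $R\to Q$ and $\mathcal C(\varphi)$, as in [LS, Lemma 7.1]. By (P2) and (P3), $H^{\le1}(R,A)=H^{\le1}(Q,B)=0$. So we can take a relative Sullivan model $\hat R\otimes\Lambda X$ of $A$ with $X=X^{\ge1}$, and then a relative Sullivan model $\hat Q\otimes\Lambda X\otimes\Lambda Y$ of $B$.

Push these out along the weak equivalence from $\hat R\to\hat Q$ to $\mathcal C(\varphi)$. We obtain a weakly equivalent square with base $\mathcal C(\varphi)$. Sending $X$ and $Y$ to zero augments it.

(b) Pass to the corresponding Lie square. By factoring and lifting in (L3), we may assume that its vertical maps are surjective. Apply Lemma 3.2 to both of them, using the section on the left and the quotient map on the right. This gives a concordant square

$$g\colon\mathbb L(V\oplus N')\to\mathbb L(H\oplus\mathbb Qw\oplus N''),\qquad d_1N'=d_1N''=0.$$

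By (L2) and (P2), the linear part of $g$ maps $N'$ isomorphically to $N''$. We may therefore take $g(N')$ as generators in place of $N''$.

By (P3), $N'_j\cong H^{n-2-j}(Q)$. Moreover $d_1w$ is a non-zero element of the line $N'_{n-2}$, and we call it $-z$. The $V\otimes N'$ component of $d_2z$ is dual to the perfect pairings in (P3). Hence there is a basis $\{p_i\}$ of $N'_{<n-2}$ in which this component is $\omega_P$. ∎

## 4 Normal form of a prepared square

We now show that every prepared square can be made normal, and deduce Theorem 1.4(a). Section 7 will need the same result for families. So in this section we assume

$$\Gamma=\mathbb Q,\qquad\text{or}\qquad\Gamma=\Omega\ \text{ with }\ n-m\ge3\ \text{ and }\ n\ge4.$$

An element of degree $q$ over $\Omega$ has coefficients of degrees $q$ and $q+1$.

At each step we write an error term as a sum of brackets of a prescribed form. We always do this by fixed $\mathbb Q$-linear rules, preserving length and weight, and extended $\Gamma$-linearly. Consequently, *if a family is normal at $t=0$ and $t=1$, then no step changes it at these two values.*

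**Lemma 4.1.** *After a change of generators that is the identity modulo $F^1$, a prepared square satisfies $dz=\omega_P$ in the source.*

*Proof.* Suppose that $dz-\omega_P\in F^k$, and let $e$ be its component of weight $k\ge1$. It is decomposable, and for degree reasons each of its brackets contains $z$ at most once. Apply Lemma 3.1(c), placing $z$ last when it occurs and a letter of $\Pi$ last otherwise. We obtain

$$e=\sum[v_i,a_i]+\sum[b_i,p_i],$$

where $a_i$ has weight $k$, $b_i$ has weight $k-1$, and $b_i=0$ if $k=1$.

Take $v_i+b_i$, $p_i+a_i$ and $z$ as new generators. For $k=1$ this is allowed because the linear part of $a_i$ is a multiple of $dt$. For $k\ge2$ the change is unipotent. In the new generators we have $dz-\omega_P\in F^{k+1}$, since $[b_i,a_i]\in F^{k+1}$.

These changes converge. In the target, use the images under $g$ of the new $p_i$ as generators. The square remains prepared. ∎

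From now on $dz=\omega_P$. To normalize $dw$ we must also move $g$ by a homotopy.

**Lemma 4.2.** *To each map $\beta$ of degree $+1$ from $V$ to the ideal $F^1$ of the target, one can associate a morphism $g^\beta$, with the same source and target as $g$, such that:*

*(a) $g^0=g$, $g^\beta\equiv g$ modulo $F^1$, and $g^\beta(\nu)\equiv\nu$ modulo $F^2$ for $\nu\in N$;*

*(b) if $k\ge2$ and $\beta'$ takes values in $F^{k-1}$, then*

$$g^{\beta+\beta'}(z)\equiv g^\beta(z)+\sum[\beta'(v_i),p_i]\pmod{F^{k+1}};$$

*(c) for $\Gamma=\mathbb Q$, the squares defined by $g$ and $g^\beta$ are concordant.*

*Proof.* Form a cylinder $Z$ by freely adjoining to the source generators $\bar v_i$ and $d\bar v_i$, of weight one, with $|\bar v_i|=|v_i|+1$. Let $h$ be the derivation of $Z$ with $h(v_i)=\bar v_i$ that vanishes on the other generators. Then $[d,h]$ commutes with $d$ and sends $F^j$ into $F^{j+1}$. Thus $e^{[d,h]}$ is an automorphism of $Z$.

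Extend $g$ to a morphism $G_\beta$ on $Z$ by $\bar v_i\mapsto\beta(v_i)$ and $d\bar v_i\mapsto d\beta(v_i)$. Let $g^\beta$ be the restriction of $G_\beta\, e^{[d,h]}$ to the source of $g$. Since $G_\beta$ preserves the weight filtration and $G_0$ kills the image of $[d,h]$, part (a) holds.

For (b), note that

$$e^{[d,h]}z\equiv z+\sum[\bar v_i,p_i]\pmod{F^3}.$$

The maps $G_{\beta+\beta'}$ and $G_\beta$ agree on $V\oplus N$, and differ by elements of $F^{k-1}$ on the generators $\bar v_i$ and $d\bar v_i$. On $F^3$ they therefore differ by elements of $F^{k+1}$. This proves (b).

For (c), the inclusion of the source in $Z$ and its composite with $e^{[d,h]}$ are weak equivalences over $\mathbb L(V)$. They map the two squares to the square defined by $G_\beta$. ∎

**Lemma 4.3.** *There are a map $\beta$ as above and a map $a\colon H\to F^1$ of degree $0$ such that*

$$dw=\omega_W^a-g^\beta(z),$$

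*where $\omega_W^a$ is obtained from $\omega_W$ by substituting $x+a(x)$ for each $x\in H$.*

*Proof.* Put $e(a,\beta)=dw+g^\beta(z)-\omega_W^a$. The element $e(0,0)$ is decomposable and lies in $F^1$. Starting from $(0,0)$, suppose that we have reached $e(a,\beta)\in F^k$. Let $e$ be its component of weight $k$, which is decomposable.

We claim that no bracket of $e$ contains $w$, and that each contains $z$ at most once. Over $\mathbb Q$, this holds because $|e|=n-2$. Over $\Omega$, the coefficients have degree at most $n-1$, the generators in $N$ have positive degree, and $2(n-2)>n-1$. This proves the claim.

As in Lemma 4.1, and by the non-degeneracy of $\omega_W$, we can therefore write

$$e=a'(\omega_W)+\sum[b_i,p_i].$$

Here $a'$ is a derivation sending $H$ to weight $k$, the $b_i$ have weight $k-1$, and $b_i=0$ if $k=1$. Set $\beta'(v_i)=-b_i$.

We have $\omega_W^{a+a'}\equiv\omega_W^a+a'(\omega_W)$ modulo $F^{k+1}$. Lemma 4.2(b) then gives $e(a+a',\beta+\beta')\in F^{k+1}$. The corrections converge, and in the limit $e(a,\beta)=0$. ∎

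Replace $g$ by $g^\beta$, and take the elements $x+a(x)$, $w$ and $g^\beta(N)$ as generators of the target. The resulting square is normal.

**Lemma 4.4.** *Every normal square is $\mathbb D(\xi)$ for an embedding datum $\xi$ over $\Gamma$.*

*Proof.* The relations $d^2z=0$ and $d^2w=0$ read $d\omega_P=0$ and $d\omega_W=g(\omega_P)$. It remains to check that $z$ and $w$ do not occur in $dv$, $dp$, $g(v)$ or $dx$.

Over $\mathbb Q$, all these elements have degree at most $n-3$. Over $\Omega$, the same bound holds for their coefficients, except that $z$ might occur in $dx$. Let $\zeta(x)$ be the sum of the terms of $dx$ that contain $z$, and regard $\zeta$ as a derivation. Since $g(\omega_P)$ does not contain $z$, we have $\zeta(\omega_W)=0$. Lemma 3.1(b) gives $\zeta=0$. ∎

*Proof of Theorem 1.4(a).* In $\mathbb D(\xi)$, the equation $d_T\omega_P=0$ forces $d_1\Pi=0$. By (L2), both relative cohomologies of $\mathcal C\mathbb D(\xi)$ are then dual to $N$, up to a shift. Condition (P2) holds because $g$ is the identity on $N$. Condition (P3) holds because $d_1w=-z$ and $dz=\omega_P$.

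The remaining assertions follow from Lemma 3.5 and Lemmas 4.1–4.4. ∎

## 5 Obstruction theory for embedding data

Here we break the equations of Definition 1.1 into a sequence of linear problems.

For $k\ge1$, define two graded vector spaces of linear maps.

- $T_k$ consists of the maps $\theta\colon V\to\mathbb L(V\oplus\Pi)$ with values of weight $k-1$ such that $\sum[\theta v_i,p_i]\in[V,\mathbb L(V\oplus\Pi)]$.
- $S_k$ consists of the maps $\sigma\colon V\to\mathbb L(H\oplus\Pi)$ with values of weight $k-1$ such that $\sum[\sigma v_i,p_i]\in[H,\mathbb L(H\oplus\Pi)]$.

By Lemma 3.1(b), each $\theta\in T_k$ extends uniquely to a derivation that raises weight by $k-1$ and kills $\omega_P$. We identify $\theta$ with this extension. Likewise, each $\sigma\in S_k$ determines a unique derivation $\sigma^\sharp$ that vanishes on $\Pi$, sends $H$ to weight $k$, and satisfies

$$\sigma^\sharp(\omega_W)=\sum[\sigma v_i,p_i].$$

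By Lemma 3.1(a), we have $d|_V\in T_1$ and $\varphi|_V\in S_1$, and $\theta\mapsto\varphi\theta$ defines a map $\varphi_*\colon T_k\to S_k$. Note that $\delta=(\varphi|_V)^\sharp$.

Let $d_0$ be the derivation of $\mathbb L(V\oplus\Pi)$ extending $d|_V\in T_1$. Its square kills $V$ and $\omega_P$, so it is zero. Define $d_0$ on $\mathbb L(H\oplus\Pi)$ by $d_0x=dx$ and $d_0p=\varphi(d_0p)$. Then $\varphi d_0=d_0\varphi$. Put

$$\partial\theta=[d_0,\theta],\qquad\partial\sigma=\big(d_0\sigma-(-1)^{|\sigma|}\sigma d_0\big)\big|_V,$$

where $\sigma$ is extended to a derivation along $\varphi$ that vanishes on $\Pi$.

Clearly $\partial$ preserves $T_k$. To see that it preserves $S_k$, evaluate $d_0\sigma-(-1)^{|\sigma|}\sigma d_0$ on $\omega_P$. This shows that $\sum[(\partial\sigma)v_i,p_i]$ is the sum of $d_0(\sigma\omega_P)$ and of terms $[\varphi v_i,\,\cdot\,]$. All of these lie in $[H,\mathbb L(H\oplus\Pi)]$, by Lemma 3.1(a).

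Thus $\varphi_*$ is a chain map, and we let $E_k$ be its mapping cone:

$$(E_k)_j=(T_k)_{j-1}\oplus(S_k)_j,\qquad D(\theta,\sigma)=(\partial\theta,\ \varphi\theta-\partial\sigma).$$

**Lemma 5.1.** *Put $c_k=k(n-m-2)+r-n+3$. The map $\varphi_*\colon T_k\to S_k$ is surjective in degrees at most $c_k-1$ and bijective in degrees at most $c_k-2$. Hence $H_j(E_k)=0$ for $j<c_k$.*

*Proof.* The restriction $\mathbb L(V_{\le q})\to\mathbb L(H_{\le q})$ of $\varphi$ is surjective for $q\le r-1$ and bijective for $q\le r-2$, because this is true of its linear part.

If $\sigma\in S_k$ has degree $j$, then each $[\sigma v_i,p_i]$ has degree $n-3+j$ and contains $k$ letters of $\Pi$. Its other letters therefore have degree at most

$$n-3+j-k(n-m-2)=j+r-c_k.$$

The same bound holds for $T_k$. This proves injectivity for $j\le c_k-2$.

For $j\le c_k-1$, choose a section $\lambda\colon\mathbb L(H_{\le r-1})\to\mathbb L(V)$ of $\varphi$ as graded Lie algebras, and extend it by the identity of $\Pi$. By Lemma 3.1(a), $\lambda\sigma\in T_k$, and $\varphi\lambda\sigma=\sigma$. ∎

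Now consider sequences $\xi_k=(\theta_k,\sigma_k)\in(E_k)_0$ for $k\ge1$, with $\xi_1=(d|_V,\varphi|_V)$. Define derivations $d_T$, $d_C$ and a morphism of graded Lie algebras $g$ by

$$d_T=\sum\theta_k,\qquad g(v)=\sum\sigma_k(v),\qquad g(p)=p,$$

$$d_Cx=dx+\sum\sigma_k^\sharp x,\qquad d_Cp=g(d_Tp).$$

Conditions 1–3 of Definition 1.1 hold by construction. Separating weights shows that every embedding datum arises from a unique such sequence. What remains to be imposed is the vanishing of

$$K=d_T^2,\qquad M=d_Cg-gd_T,\qquad K'=d_C^2.$$

We have $K\omega_P=0$ and $M(\Pi)=0$, and also

$$K'(\omega_W)=M(\omega_P)=\sum[Mv_i,p_i],\qquad K'p=M(d_Tp)+gKp.\tag{5.1}$$

So the components of weight $k-1$ of $K|_V$ and $M|_V$ are elements $K_k\in T_k$ and $M_k\in S_k$. Moreover $K'|_H=\sum M_k^\sharp$. It follows that the sequence defines an embedding datum exactly when

$$o_k:=(K_k,-M_k)\in(E_k)_{-1}$$

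vanishes for every $k$. Note that $o_1=0$.

**Lemma 5.2.** *Let $k\ge2$. The element $o_k$ depends only on $\xi_1,\dots,\xi_k$, and adding $e\in(E_k)_0$ to $\xi_k$ adds $De$ to $o_k$. If $o_j=0$ for all $j<k$, then $Do_k=0$.*

*Proof.* Adding $(\theta,\sigma)$ to $\xi_k$ changes the values of $d_C$ only by elements of $F^k$. Modulo $F^k$, it changes $Kv$ by $(\partial\theta)v$ and $Mv$ by $(\partial\sigma-\varphi\theta)v$. This proves the first two assertions.

If $o_j=0$ for $j<k$, then $K'$ takes values in $F^k$ by (5.1). Evaluate the identities

$$[d_T,K]=0,\qquad d_CM+Md_T=K'g-gK$$

on $V$, and take the components of weight $k-1$. We get $\partial K_k=0$ and $\partial M_k=-\varphi K_k$, that is, $Do_k=0$. ∎

In particular,

$$o_2=D\xi_2-(0,\delta\varphi|_V).\tag{5.2}$$

We let $o(\varphi)\in H_{-1}(E_2)$ be the class of the cycle $(0,\delta\varphi|_V)$.

**Proposition 5.3.** *Suppose that $H_{-1}(E_k)=H_0(E_k)=0$ for all $k\ge3$. Then embedding data exist if and only if $o(\varphi)=0$. In that case their homotopy classes form an affine space over $H_0(E_2)$.*

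*Proof.* By Lemma 5.2 and induction on $k$, every solution $\xi_2$ of $o_2=0$ extends to an embedding datum. By (5.2), solutions exist exactly when $o(\varphi)=0$, and they then form an affine space over the cycles of $(E_2)_0$.

Given two data $\xi$ and $\xi'$, consider sequences over $\Omega$ with these end values, starting with $(1-t)\xi_k+t\xi'_k$. Lemma 5.2 holds over $\Omega$ with the same proof, the differential of $\Omega$ being added to $d_0$, $d_T$ and $d_C$. Both the obstructions and the permitted corrections lie in the complex of $E_k$-valued forms that vanish at $t=0$ and $t=1$, these forms being polynomial in each length. Integration over $[0,1]$ identifies the homology of this complex in degree $-1$ with $H_0(E_k)$.

For $k=2$, the obstruction class is the class of $\xi'_2-\xi_2$, whichever interpolation is chosen. For $k\ge3$ it vanishes by hypothesis. So $\xi$ and $\xi'$ are homotopic exactly when $\xi'_2-\xi_2$ is a boundary. ∎

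## 6 The model of the square under the unknotting condition

We can now prove Theorem 1.2 and its corollary. Condition (1.2) says that $c_2=r+n-2m-1\ge1$, and so $c_k\ge1$ for every $k\ge2$.

*Proof of Theorem 1.2.* By Lemma 5.1 and Proposition 5.3, embedding data exist. We claim that for any datum $\xi$, the square $\mathbb D(\xi)$ is isomorphic over $\varphi$ to the square of a datum with $g=\varphi$.

Suppose that $\sigma_j=0$ for $2\le j<k$. By Lemma 5.1, $\sigma_k=\varphi\theta$ for some $\theta\in T_k$ of degree $0$. The automorphism $u=e^{-\theta}$ of $\mathbb L(V\oplus\Pi)$ fixes $\omega_P$. Let $u'$ be the automorphism of $\mathbb L(H\oplus\Pi)$ that fixes $H$ and sends $p$ to $g(up)$. Then

$$(u^{-1}d_Tu,\ \ u'^{-1}d_Cu',\ \ u'^{-1}gu)$$

is an embedding datum. The maps $u$ and $u'$, extended so as to fix $z$ and $w$, identify its square with $\mathbb D(\xi)$.

Since $u'p\equiv p$ modulo $F^k$, we have

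$$u'^{-1}gu(v)\equiv g(v)-\varphi\theta(v)\equiv\varphi(v)\pmod{F^k}.$$

So the new datum has $\sigma_j=0$ for $2\le j\le k$. The successive automorphisms converge, which proves the claim.

Now let $g=\varphi$. Then $d_Cx=dx+\delta x$, and the equation $gd_T=d_Cg$ gives

$$\varphi(d_Tv-dv)=\delta\varphi(v).$$

The element $d_Tv-dv$ lies in $F^1$ and has degree at most $m-2$. Its letters from $V$ therefore have degree at most

$$(m-2)-(n-m-2)=2m-n\le r-2.$$

The same holds for the letters from $H$ in $\delta\varphi(v)$. As $\varphi$ is an isomorphism $\mathbb L(V_{\le r-2}\oplus\Pi)\to\mathbb L(H_{\le r-2}\oplus\Pi)$, we obtain (1.3). Finally, $d_T\omega_P=0$ determines $d_Tp$ by Lemma 3.1(b). So the datum with $g=\varphi$ is unique.

By Lemma 3.5(a) and Theorem 1.4(a), every Poincaré square whose base is weakly equivalent to $\mathcal C(\varphi)$ is therefore weakly equivalent to $\mathcal C\mathbb D(\xi_\varphi)$. This applies in particular to $A_{PL}$ of (1.1). ∎

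*Proof of Corollary 1.3.* The conditions on $\psi$ make both mapping cones into CDGAs [CLS2, Proposition 2.2]. Both vertical maps have relative cohomology $H^*(D)$, which gives (P2). The hypotheses on $H^n(\psi)$ and on $D$ give (P3). So the square is a Poincaré square whose base models $f$, and the last paragraph of the previous proof applies to it.

For the construction, start from $\mathcal C\mathbb D(\xi_\varphi)$, whose corners $R_0,Q_0,A,B$ are connected. Factor $Q_0\to B$ as a quasi-isomorphism $Q_0\to Q$ followed by a surjection, with $Q$ connected. Put

$$R=Q\times_BA,\qquad D=\ker(Q\to B),\qquad\psi(x)=(x,0),$$

and let $\rho\colon R\to Q$ be the projection. By (P2), $R_0\to R$ is a quasi-isomorphism. By (P3), $H^n(\psi)$ is an isomorphism and $D\simeq s^{-n}\#Q$. The other conditions hold because $D$ is an ideal of $Q$ with $D^0=0$. ∎

If $P$ is disconnected, then $r=0$ and (1.2) becomes $n\ge2m+2$. The argument extends to this case.

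**Proposition 6.1.** *Let $P$ have components $P_1,\dots,P_c$, and let $n\ge2m+2$. Then a CDGA model of $f$ determines a CDGA model of (1.1).*

*Proof.* A model of $f$ splits, along the idempotents of $H^0(P)$, into a family of maps with a common source. Represent this family by morphisms $\varphi_a\colon\mathbb L(V_a)\to\mathbb L(H\oplus\mathbb Qw)$.

Carry out Lemma 3.5 with one left-hand column for each $a$ and a single model of $C$. That model is connected, so the augmentations are compatible. We obtain morphisms

$$g_a\colon\mathbb L(V_a\oplus N_a)\to\mathbb L\Big(H\oplus\mathbb Qw\oplus\bigoplus_bN_b\Big),\qquad N_a=\Pi_a\oplus\mathbb Qz_a.$$

Each $H^n(P_a,\partial T_a)\to H^n(W)$ is an isomorphism, so we can scale the $z_a$ to have $d_1w=-\sum z_a$.

Apply Lemma 4.1 to each source, so that $dz_a=\omega_{P_a}$. Then apply Lemma 4.3 with one cylinder for each $a$, and with $\sum g_a^{\beta}(z_a)$ in place of $g^\beta(z)$. Its proof is unchanged, since each bracket of degree $n-2$ contains at most one of the $z_a$. This gives $dw=\omega_W-\sum z_a$.

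Now $|p|\ge n-m-2\ge m>|v|$ for all generators $p$ and $v$. Hence $g_a(v)=\varphi_a(v)$, and $dv$ is the given differential. By Lemma 3.1(b), the remaining differentials are determined by $d\omega_{P_a}=0$ and $d\omega_W=\sum g_a(\omega_{P_a})$. Apply $\mathcal C$ and take products over $a$. ∎

## 7 Classification up to concordance

It remains to compare concordance with homotopy, and to compute $H_0(E_2)$ in the first case where it can be non-zero.

*Proof of Theorem 1.4(b).* A datum over $\Omega$ dualizes to a square of $\Omega$-multilinear $C_\infty$-algebras. Its base is the dual of $\varphi$, tensored with $\Omega$. Precomposing with the inclusion of the constants gives a square whose base is the dual of $\varphi$. Evaluation at $t=0$ and at $t=1$ gives weak equivalences from this square that fix the base. So homotopic data give concordant squares.

Conversely, let $n-m\ge3$, and suppose that $\mathbb D(\xi)$ and $\mathbb D(\xi')$ are concordant. If $n=3$, then $V=0$ and $\xi=\xi'$. So assume $n\ge4$. We will join the two squares by a prepared square over $\Omega$.

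The concordance gives isomorphisms between the upper left corners in the homotopy category over $\mathbb L(V)$, and between the upper right corners in the homotopy category over $\mathbb L(H\oplus\mathbb Qw)$. These isomorphisms intertwine $g$ and $g'$. The corners are fibrant and cofibrant in these categories, so the isomorphisms are represented by weak equivalences $a$ and $b$, respectively.

Both $a$ and $b$ are the identity modulo $F^1$. Since $d_1N=0$, their linear parts $a_1$ and $b_1$ are invertible on $N$. Hence $a$ and $b$ are isomorphisms. By (L4), there is a homotopy $G$ from $g$ to $b^{-1}g'a$ that is constant modulo $F^1$.

*The maps $a_1$ and $b_1$ are the identity on $N$.* Write the linear part of $G$ on $N$ as $A(t)+dt\,B(t)$. Since $d_1N=0$, the map $A(t)$ is constant, and so equals the identity. Thus $a_1=b_1$ on $N$. We have $b_1w=w$, and the linear part of $b(dw)=d(bw)$ gives $b_1z=z$.

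Next compare the quadratic parts of weight one in $a(dz)=d(az)$. The quadratic part of $az$ has positive weight, so $d_1$ sends it to weight two. We are left with $\sum[v_i,a_1p_i]=\omega_P$, whence $a_1p_i=p_i$.

*Construction of the family.* Define $\Omega$-linear morphisms $a_t$ and $b_t$ on generators by

$$a_t(y)=(1-t)y+t\,a(y),\qquad b_t(y)=(1-t)y+t\,b(y).$$

Their linear parts are unipotent, so they are automorphisms. Give the source the differential $a_tda_t^{-1}$ and the target the differential $b_tdb_t^{-1}$, where $d$ comes from $\mathbb D(\xi)$. Then $b_tGa_t^{-1}$ is a morphism between them. It restricts to $\mathbb D(\xi)$ at $t=0$ and to $\mathbb D(\xi')$ at $t=1$.

Its linear part on $N$ is the identity modulo $dt$, and fixes $z$ for degree reasons. We may therefore take the image of $N$ as generators of the target, which changes nothing at the two ends. Conditions 1 and 2 of Definition 3.4 now hold. Conditions 3 and 4 hold because the linear parts of $a_t$ and $b_t$ fix $N$ and $w$, by the same comparison of quadratic parts as above.

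Section 4 turns this prepared square into a normal one without changing its ends. By Lemma 4.4, the result is a homotopy from $\xi$ to $\xi'$. ∎

*Proof of Theorem 1.5.* (a) For $k\ge3$ we have $c_k\ge c_3=r+2n-3m-3\ge1$. The statement follows from Lemma 5.1, Proposition 5.3 and Theorem 1.4.

(b) Since $n-m\ge3$, part (a) applies. Here $c_2=0$, so $H_{-1}(E_2)=0$ and $o(\varphi)=0$.

Regard $\theta\in T_2$ as the tensor $\sum\theta(v_i)\otimes p_i$, do the same for $S_2$, and filter $E_2$ by the total number of letters. All letters have positive degree, so the filtration is finite in each degree. The differential $\partial$ strictly increases length. The associated graded complex is therefore the cone of the map induced by the linear part $\varphi_1\colon V\to H$.

The homology of this cone consists of the elements of $T_2$ with a letter in $\ker\varphi_1$, and of the elements of $S_2$ with a letter in a chosen complement of $\operatorname{im}\varphi_1$. The kernel lies in degrees at least $r-1$, and the complement lies in degrees at least $r$. Hence this homology vanishes in negative degrees and in length two. In degree zero it consists of the tensors with exactly three letters: two from $\Pi_{n-m-2}$, and one from

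$$U=(\ker\varphi_1)_{r-1}\oplus(\operatorname{coker}\varphi_1)_r\cong H_{r+1}(W,P).$$

The higher differentials increase length, so none of them hits or leaves this space.

By Lemma 3.1(b), the bracket is injective on these tensors. By Lemma 3.1(a) and the definition of $T_2$ and $S_2$, its image is $[U,\mathbb L^2(\Pi_{n-m-2})]$. Using Lemma 3.1(b) once more, we get

$$H_0(E_2)\cong H_{r+1}(W,P)\otimes\mathbb L^2(\Pi_{n-m-2}).$$

Finally, $\Pi_{n-m-2}\cong H^m(P)$. The space $\mathbb L^2(\Pi_{n-m-2})$ is its symmetric square when $n-m$ is odd, and its exterior square when $n-m$ is even. ∎

## 8 Examples of rationally knotted embeddings

Theorem 1.5(b) describes the algebraic squares that appear when (1.2) fails by one. To conclude, we check that distinct squares occur geometrically in every codimension at least three. The construction adapts [LS, Proposition 9.1], where the codimension is odd.

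**Proposition 8.1.** *Let $n-m\ge3$ and $r=2m-n+1\ge2$. There are two Poincaré embeddings of $m$-dimensional complexes $P_0$ and $P_1$ in $S^n$, with $H_{\le r}(S^n,P_j)=0$, whose maps have weakly equivalent models and whose complements have non-isomorphic rational cohomology algebras.*

*Proof.* Put $q=n-m-1$, so that $2q=n-1-r\le n-3$. Both

$$X_0=S^q\vee S^q\vee S^{2q}\qquad\text{and}\qquad X_1=S^q\times S^q$$

embed as polyhedra in the equator of $S^n$. Let $P_j$ be the complement of an open regular neighborhood of $X_j$.

By general position, $P_j$ and its boundary are simply connected. By Alexander duality, the reduced integral homology of $P_j$ is $\mathbb Z$ in degree $r$ and $\mathbb Z^2$ in degree $m$. So $P_j$ has the homotopy type of an $m$-dimensional complex, and $H_{\le r}(S^n,P_j)=0$. By Lefschetz duality and the Hurewicz theorem, the inclusion of the boundary of $P_j$ is $(n-m-1)$-connected. We thus have a Poincaré embedding of $P_j$ with complement $X_j$.

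Since $X_j$ lies in the equator, $P_j$ is homotopy equivalent to a suspension [LS, Lemma 9.2]. It is therefore rationally equivalent to $S^r\vee S^m\vee S^m$. Both maps $P_j\to S^n$ are null-homotopic, so their models are weakly equivalent. However, products of positive-degree classes vanish in $H^*(X_0)$ and not in $H^*(X_1)$. ∎
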